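\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.15in]{geometry}

\newcommand{\df}[1]{\textit{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hsucceq}{\mathrel{\hat\succeq}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ls}{Ls}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\title{Recovering utility at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chambers, Echenique and Lambert show that convergence of preferences over
monetary acts implies convergence of their standard utility representations.
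We strengthen this to a sharp inequality, valid for arbitrary states and
prizes, and to a necessary and sufficient condition. We then determine how
accurately a Lipschitz utility can be recovered from $k$ binary choice
problems fixed in advance. With $m$ states, the optimal error has order
$k^{-1/(m-2)}$ for max-min preferences ($m\ge4$), $k^{-1/(m-1)}$ for
variational preferences ($m\ge3$), and $k^{-1/m}$ for general aggregators
($m\ge3$). Just below these ranges logarithmic factors appear, and we find
their exact powers. One sequence of experiments attains all these rates.
\end{abstract}
\maketitle

\section{Introduction}

An economist who estimates a model of choice under uncertainty wants to learn
its components: a utility index for money, a set of priors, a cost of
ambiguity. \citet{CEL23}, henceforth CEL, give a foundation for this exercise.
Their main result (Theorem 2) says that when monotone preferences over
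monetary Anscombe--Aumann acts converge, so do their normalized utilities,
utility indices and aggregators. The result is qualitative. It does not say
how much of a preference must be learned, or how many choices are needed for a
given accuracy. This paper answers both questions.

Our first result (Theorem~\ref{thm:stability}) contains CEL's theorem. The
uniform distance between a true and an estimated utility is at most the
largest loss that the agent could suffer by letting the estimate choose for
him, and at least half that loss. Both constants are sharp. The inequality
needs no monetary structure, no finiteness of the state space and no
continuity. It shows that one of the two inclusions that define convergence of
preferences is necessary and sufficient for utilities to converge.

Our main result (Theorem~\ref{thm:rates}) replaces convergence of preferences
by agreement on $k$ binary choice problems, and finds the best possible error.
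We construct one sequence of problems such that every rationalization within
the agent's model converges at an explicit rate. We then show that no other
list of problems, and no other estimator, does better. Under a Lipschitz
bound, this settles the rate for both classes in CEL's theorem, for
variational preferences, and for max-min preferences with at least three
states.

The most delicate cases have as many states as Ellsberg's urns have colors.
For variational preferences with two states, and max-min preferences with
three, the optimal error has order $(\log k)^2/k$. For general aggregators with
two states it has order $(\log k)^{3/2}/\sqrt k$.

One gap remains. For subjective expected utility, Choquet expected utility and
two-state max-min preferences we obtain the rate $(\log k)^2/k$, and prove it
optimal among experiments whose lotteries have a bounded number of prizes.
Without that bound, our lower bound for these models has order $1/k$.

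\medskip\noindent\textit{Related literature.}
The closest paper is CEL, which builds on the jointly continuous
representation of \citet{MC77} and on the preference recovery results of
\citet{CEL21}. Our proof of Theorem~\ref{thm:stability} is elementary, and
refines CEL's calibration against lotteries over the best and worst prizes.
CEL also give a finite-sample bound for randomly drawn problems (their
Theorem 3), which is informative when the VC dimension is finite.
\citet{BE20} show that the max-min model has infinite VC dimension once there
are three states.

A literature in operations research elicits a utility index from comparisons
of lotteries. See \citet{AD15}, \citet{ZGSX25} and \citet{CLX26} for methods of
generating questions, and \citet{CL26} for error bounds under logit noise.
These papers concern expected utility. We know of no earlier matching upper and
lower bounds for the ambiguity models studied here.

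Several of our tools are familiar. Describing a Lipschitz function by its
increments goes back at least to \citet{KT59}, and hiding a bump where there
are no data is standard in nonparametric statistics \citep{Ts09}. Worst-case
loss is the criterion used in minimax-regret elicitation \citep{BPPS06}. The
factor $(\log k)^2$ resembles the tradeoff between depth and total length of
trees on a line \citep{DES10}, although we do not use that result. Our last
proof counts paths in the manner of first-passage percolation \citep{Ke86}.

\section{The Question}

An experimenter lists $k$ pairs of acts, and an agent picks a best act from
each pair. As in CEL, the list is fixed before any answer is seen. The
experimenter then fits a preference from some model and reports its utility
representation. We ask how far that representation can be from the agent's own,
and which list makes the worst case smallest.

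Two remarks frame the answer. First, a single choice does not reveal
indifference, so our positive results only ask that the fitted preference rank
each chosen act weakly above the rejected one. Our negative results hold even
if indifference is observed. Second, rates depend on the regularity of the
agent's utility. We use a Lipschitz bound, as CEL do in their statistical
model. We impose no such bound on the fitted utility, and none is needed for
convergence alone.

\section{The Model}

\subsection{Definitions and notation}

We write $\norm{\cdot}$ for the sup norm, $\one=(1,\dots,1)$, and $\bar z$ for
the average of the coordinates of a vector $z$. ``Increasing'' is meant weakly.

There are $m\ge2$ states, $S=\{1,\dots,m\}$, and monetary prizes lie in
$[0,1]$. The set of \df{acts} is $X=\Delta([0,1])^S$. It is compact under the
metric
\[
d(f,g)=\max_s\int_0^1|F_{f(s)}(x)-F_{g(s)}(x)|\,dx,
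\]
where $F_p$ is the distribution function of $p$. This metric induces the
product of the weak* topologies. An act $f$ \df{dominates} $g$ if $f(s)$
first-order stochastically dominates $g(s)$ for all $s$.

Following CEL, a preference is \df{standard} if it is represented by a
continuous $V:X\to\R$ that is increasing with respect to dominance and
satisfies $V(p,\dots,p)=\int u\,dp$. Here the \df{index} $u$ is continuous and
increasing, with $u(0)=0$ and $u(1)=1$. The preference is \df{aggregative} if
also $V(f)=H\big((\int u\,df(s))_{s\in S}\big)$ for some \df{aggregator}
$H:[0,1]^S\to\R$.

We identify $z\in[0,1]^S$ with the act $s\mapsto z_s\delta_1+(1-z_s)\delta_0$.
Then $H(z)=V(z)$, so $H$ is increasing and $H(t\one)=t$. We consider four
special cases.
\begin{itemize}
\item \df{Variational} \citep{MMR06}:
$H(z)=\min_{\pi\in\Delta(S)}\{\pi\cdot z+c(\pi)\}$, where $c$ is convex and
lower semicontinuous, with minimum zero.
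\item \df{Max-min} \citep{GS89}: $H(z)=\min_{\pi\in\Pi}\pi\cdot z$, where
$\Pi\subseteq\Delta(S)$ is closed and convex.
\item \df{Choquet} \citep{Sc89}: $H(z)=\int_0^1\nu(\{s:z_s\ge t\})\,dt$ for a
capacity $\nu$.
\item \df{Subjective expected utility} (SEU): $H(z)=\pi\cdot z$.
\end{itemize}

For a sequence of preferences, $\Ls(\succeq^k)$ is the set of cluster points of
sequences $(f^k,g^k)$ with $f^k\succeq^kg^k$. \df{Closed convergence},
$\succeq^k\to\succeq$, requires that $\Ls(\succeq^k)\subseteq{\succeq}$, and
also that every pair in $\succeq$ be the limit of such a sequence. CEL's
Theorem 2 states that, for standard preferences, $\succeq^k\to\succeq$ implies
$(V^k,u^k)\to(V,u)$ uniformly, and also $H^k\to H$ in the aggregative case.

\subsection{From preferences to utilities}

For Theorem~\ref{thm:stability} only, let $S$ be any nonempty set, $Z$ any
convex set of consequences, and $X=Z^S$.\footnote{The proof applies equally to
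simple acts, or to measurable acts, with the domain of $H$ restricted
accordingly.} Call $V:X\to[0,1]$ \df{normalized} if its restriction to constant
acts is affine and takes the values $0$ and $1$. An aggregator for $V$ is an
increasing $H$ on $[0,1]^S$ with $V(f)=H((V(f(s)))_s)$. Standard representations
are normalized. In general, two normalized utilities need not agree on which
consequences are best and worst.

The \df{loss} from choosing according to $\hsucceq$, when the true utility is
$V$, is
\[
R=\sup\{V(g)-V(f):f\hsucceq g\}.
\]
Given a metric $d$ on $X$, let
$\omega_V(\ep)=\sup\{|V(f)-V(g)|:d(f,g)\le\ep\}$.

\begin{theorem}\label{thm:stability}
Let $V$, $\hat V$ and $V^k$ be normalized representations of $\succeq$,
$\hsucceq$ and $\succeq^k$.
\begin{enumerate}
\item We have $R/2\le\norm{V-\hat V}\le R$. If $V$ and $\hat V$ have
aggregators, then $\norm{H-\hat H}\le\norm{V-\hat V}$.
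\item Let $X$ carry a metric. If every pair in $\hsucceq$ is within $\ep$, in
each coordinate, of a pair in $\succeq$, then
$\norm{V-\hat V}\le2\omega_V(\ep)$.
\item If $X$ is compact metric and $V$ is continuous, then $V^k\to V$ uniformly
if and only if $\Ls(\succeq^k)\subseteq{\succeq}$.
\end{enumerate}
\end{theorem}

Since $u(x)=V(\delta_x)$, we have $\norm{u-\hat u}\le\norm{V-\hat V}$. So both
parts of CEL's theorem follow. We now return to monetary acts.

\begin{example}
The constants in (1) are sharp. Let $m=2$, $u=\hat u$ and $\ep<1/2$. If $H=z_1$
and $\hat H=(1-\ep)z_1+\ep z_2$, then $R=\ep/(1-\ep)$. If $H=\bar z$ and
$\hat H=\bar z+\ep(z_1-z_2)$, then $R=2\ep/(1+2\ep)$. In both cases
$\norm{V-\hat V}=\ep$.
\end{example}

\begin{example}
Closed convergence is not necessary. With a common index, let $H$ be the median
of $z_1$, $z_2$ and $1/2$, and let $H^k=(1-1/k)H+\bar z/k$. Then $V^k\to V$. But
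$\succeq$ is indifferent among all acts in the open set where expected utility
is below $1/2$ in state 1 and above $1/2$ in state 2, while every $\succeq^k$
ranks these acts by average expected utility. So $\succeq^k\not\to\succeq$.
\end{example}

The bounds pass to the parameters of ambiguity models. Because $u$ is bounded,
a variational preference has many cost functions. We use the smallest one,
$c(\pi)=\max_{z\in[0,1]^S}\{H(z)-\pi\cdot z\}$.

\begin{corollary}\label{cor:parameters}
For variational preferences, $\norm{c-\hat c}=\norm{H-\hat H}\le R$. For max-min
preferences, the Hausdorff distance between $\Pi$ and $\hat\Pi$ in total
variation equals $\norm{H-\hat H}$.
\end{corollary}

\section{Utility recovery with finite choice data}

An \df{experiment} of size $k$ is a list of $k$ pairs of acts. The agent
chooses a $\succeq$-best act from each pair, breaking ties arbitrarily. A
preference \df{rationalizes} the choices if it ranks each chosen act weakly
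above the rejected one.

Fix $L>1$. For a model $\mathcal M$, let $\mathcal M_L$ consist of its members
for which $u$ and $H$ are $L$-Lipschitz. The condition on $H$ is automatic in
the four special cases. When $\mathcal M$ is the class of all standard
preferences, we ask instead that $V$ be $L$-Lipschitz. Define $\rho(k)$, for
$k\ge2$, as follows.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
Model $\mathcal M$ & States & $\rho(k)$\\
\hline
Standard & $m\ge2$ & $1/\log k$\\
Aggregative & $m\ge3$ & $k^{-1/m}$\\
 & $m=2$ & $k^{-1/2}(\log k)^{3/2}$\\
Variational & $m\ge3$ & $k^{-1/(m-1)}$\\
 & $m=2$ & $k^{-1}(\log k)^2$\\
Max-min & $m\ge4$ & $k^{-1/(m-2)}$\\
 & $m=3$ & $k^{-1}(\log k)^2$\\
 & $m=2$ & $k^{-1}(\log k)^2$\quad$(\dagger)$\\
Choquet, SEU & $m\ge2$ & $k^{-1}(\log k)^2$\quad$(\dagger)$\\
\hline
\end{tabular}
\end{center}

\begin{theorem}\label{thm:rates}
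There are a constant $C=C(m,L)$ and a single sequence of pairs of acts such that
the following hold for every model in the table.
\begin{enumerate}
\item If the agent's preference is standard, and $\succeq^k$ is any standard
preference that rationalizes his first $k$ choices, then $\norm{V^k-V}\to0$.
\item If the agent's preference is in $\mathcal M_L$, and
${\succeq^k}\in\mathcal M$ rationalizes his first $k$ choices, then
\[
\norm{V^k-V}\le C\rho(k).
\]
\item For every experiment of size $k$, there are two preferences in
$\mathcal M_L$ that rank each of its pairs identically, indifference included,
and satisfy
\[
\norm{V-\hat V}\ge\rho(k)/C.
\]
In the rows marked $(\dagger)$, this is asserted for experiments whose lotteries
have at most $r$ prizes, with $C$ depending also on $r$. For arbitrary
experiments it holds in those rows with $1/k$ in place of $\rho(k)$.
\end{enumerate}
\end{theorem}

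By Theorem~\ref{thm:stability} and Corollary~\ref{cor:parameters}, the bound in
(2) also applies to the index, the aggregator, the cost function and the set of
priors. By (3), every estimator errs by at least $\rho(k)/(2C)$ for some agent.
Outside the rows $(\dagger)$, the two agents in (3) are both risk neutral, so
knowing the index would not improve the rate. Statement (1) strengthens CEL's
Corollary 1, which requires that indifference be observed and reproduced.

The experiments compare acts that are close to each other. A multiple price
list compares an act with about $1/\ep$ constant acts in order to find its
utility within $\ep$. We compare each point of a dyadic grid with small shifts
of a neighbor in the next coarser grid. At scale $2^{-j}$ this takes only about
$2^{-j}/\ep$ questions per point. With many states, the finest scale accounts
for most of the questions. In the borderline cases all scales are equally
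expensive. For two-state variational preferences, for example, each of
$J\approx\log k$ scales receives $k/J$ questions and contributes an error of
$J/k$. The main work in (3) is to show that no design prevents these errors from
adding up.

Repetition extends (2) to CEL's model of noise. Suppose that answers are
independent, and that a strictly better act is chosen with probability at least
$\Theta>1/2$. Ask each of the $k$ questions
$\lceil\log(k/\alpha)/(2(\Theta-1/2)^2)\rceil$ times and record the majority
answer. By Hoeffding's inequality, with probability at least $1-\alpha$ every
recorded act is a best act, and then (2) applies. We do not claim that this is
optimal under noise.

\section{Proofs}

Below, $C$ denotes a constant that may change from line to line. It does not
depend on $k$, on the experiment, or on the preferences.

\subsection{Proof of Theorem~\ref{thm:stability}}

Choose constant acts with $V(a)=\hat V(\hat a)=0$ and $V(b)=\hat V(\hat b)=1$.
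For $t\in[0,1]$ let $p_t=t\hat b+(1-t)a$ and $q_t=tb+(1-t)\hat a$. By affinity,
\begin{equation}\label{eq:calibrate}
V(p_t)\le t\le\hat V(p_t),\qquad \hat V(q_t)\le t\le V(q_t).
\end{equation}
Given $f$, set $t=\hat V(f)$. Then $p_t\hsucceq f\hsucceq q_t$, so
$V(f)\le V(p_t)+R\le t+R$ and $t\le V(q_t)\le V(f)+R$. Hence
$\norm{V-\hat V}\le R$. If $f\hsucceq g$, then
$V(g)-V(f)\le(V-\hat V)(g)+(\hat V-V)(f)$. Hence $R\le2\norm{V-\hat V}$.

Given $z\in[0,1]^S$, let $f(s)=p_{z_s}$. By \eqref{eq:calibrate} and
monotonicity of the aggregators, $\hat H(z)-H(z)\le\hat V(f)-V(f)$. The act
$s\mapsto q_{z_s}$ bounds $H(z)-\hat H(z)$ in the same way. This proves (1).
The hypothesis of (2) gives $R\le2\omega_V(\ep)$, so (2) follows.

For (3), let $R^k$ be the loss from $\succeq^k$. By (1), $V^k\to V$ if and only
if $R^k\to0$. If $R^k\to0$ and $(f,g)\in\Ls(\succeq^k)$, continuity gives
$V(g)\le V(f)$. If $R^k\not\to0$, then along a subsequence there are
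$f^k\succeq^kg^k$ with $V(g^k)-V(f^k)\ge\ep>0$. A cluster point of these pairs
is in $\Ls(\succeq^k)$ but not in $\succeq$. \qed

\subsection{Proof of Corollary~\ref{cor:parameters}}

The formulas for $c$ in terms of $H$, and for $H$ in terms of $c$, are both
nonexpansive in the sup norm. So $\norm{c-\hat c}=\norm{H-\hat H}$. In the
max-min case, the minimax theorem gives
$c(\pi)=\min_{\pi'\in\Pi}\max_z(\pi'-\pi)\cdot z$, the total variation distance
from $\pi$ to $\Pi$. The Hausdorff distance between two closed sets is the
uniform distance between their distance functions. \qed

\subsection{Lemmas}

In the next four lemmas, $V$ is the agent's utility and $\hat V$ is a standard
representation that rationalizes his choices. We use only the following fact
about a pair $\{f,g\}$ in the experiment:
\begin{equation}\label{eq:rat}
V(f)>V(g)\ \Longrightarrow\ \hat V(f)\ge\hat V(g).
\end{equation}

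\begin{lemma}\label{lem:standard}
For each $n$, an experiment of size at most $(n+1)4^{nm}$ ensures
$\norm{V-\hat V}\le1/n+\omega_V(2/n)$.
\end{lemma}

\begin{proof}
At most $\binom{2n}{n}^m\le4^{nm}$ acts have all their prizes and probabilities
in $\frac1n\Z$. Compare each with $t\one$ for $t=0,1/n,\dots,1$. By
\eqref{eq:rat}, no such $t$ lies strictly between the values of $V$ and $\hat V$
at one of these acts. So the values differ by at most $1/n$.

Given any $f$, replace the quantile function of each $f(s)$, on each interval
$((i-1)/n,i/n]$, by its supremum there, rounded up to $\frac1n\Z$. This yields
one of the acts above, $f^+$, which dominates $f$ and has $d(f,f^+)\le2/n$. Thus
$\hat V(f)\le\hat V(f^+)\le V(f)+\omega_V(2/n)+1/n$. Rounding infima down gives
the opposite bound.
\end{proof}

For $x\in[0,1]$ let $x^{(j)}=2^{-j}\min\{\lfloor2^jx\rfloor,2^j-1\}$, and apply
this coordinatewise to vectors. Then $x^{(0)}=0$, the value $x^{(j)}$ determines
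$x^{(j-1)}$, and
\[
0\le x^{(j)}-x^{(j-1)}\le2^{-j},\qquad x^{(j)}\le x\le x^{(j)}+2^{-j}\le1.
\]
Fix $J\ge1$. At scale $j=1,\dots,J$ we use the mesh $\ep_j=2^{-J}/n_j$, where
either $n_j=J$ for all $j$, or $n_j=(J-j+1)^2$ for all $j$. In both cases
$\sum_j\ep_j\le2^{1-J}$.

\begin{lemma}\label{lem:index}
An experiment of size $C2^JJ^2$ ensures $\norm{u-\hat u}\le C2^{-J}$ whenever
$u$ is $L$-Lipschitz.
\end{lemma}

\begin{proof}
Take $n_j=J$. For each $j$ and each value of $x^{(j)}$, compare the constant
acts
\[
\tfrac12\delta_{x^{(j)}}+\tfrac12\delta_0
\quad\text{and}\quad
\tfrac12\delta_{x^{(j-1)}}+\tfrac t2\delta_1+\tfrac{1-t}2\delta_0
\]
for all $t\in\ep_j\Z$ with $0\le t\le\min\{1,L2^{-j}+\ep_j\}$. This takes
$C2^JJ$ questions per scale. The increment $u(x^{(j)})-u(x^{(j-1)})$ lies in
$[0,\min\{1,L2^{-j}\}]$, and that of $\hat u$ lies in $[0,1]$. If they differed
by more than $\ep_j$, one of the listed $t$ would lie strictly between them,
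contradicting \eqref{eq:rat}. Summing over $j$ gives $|u-\hat u|\le2^{1-J}$ at
the multiples of $2^{-J}$; at $1$ the two functions agree. Since $\hat u$ is
increasing, the error elsewhere is larger by at most $L2^{-J}$.
\end{proof}

\begin{lemma}\label{lem:additive}
Let $D=m-1$ for the variational model, $D=m-2$ for max-min, and $D=0$ for
Choquet and SEU. When both preferences belong to the model, the bound
$\norm{H-\hat H}\le3\cdot2^{-J}$ is ensured by an experiment of size $C2^{JD}$
if $D\ge2$, and of size $C2^JJ^2$ if $D\le1$.
\end{lemma}

\begin{proof}
In the three cases let $Y\subseteq[0,1]^m$ be, respectively,
\[
\{y:\min_sy_s=0\},\qquad\{y:\min_sy_s=0,\ \max_sy_s=1\},\qquad\{0,1\}^m.
\]
All these models satisfy $H(z+t\one)=H(z)+t$. Max-min aggregators are also
positively homogeneous, and a Choquet integral is an average of values on
$\{0,1\}^m$. So in each case $\norm{H-\hat H}=\sup_Y|H-\hat H|$. As $y$ ranges
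over $Y$, $y^{(j)}$ takes at most $C2^{jD}$ values.

Compare $y^{(j)}$ with $y^{(j-1)}+t\one$ for $t\in\ep_j\Z\cap[0,2^{-j}]$. The
increment $H(y^{(j)})-H(y^{(j-1)})$ lies in $[0,2^{-j}]$, as does that of
$\hat H$. By \eqref{eq:rat} they differ by at most $\ep_j$. The increments from
$y^{(J)}$ to $y$ both lie in $[0,2^{-J}]$. Summing gives the error bound. The
number of questions is at most $C2^J\sum_j2^{j(D-1)}n_j$. Take $n_j=(J-j+1)^2$
if $D\ge2$, and $n_j=J$ otherwise.
\end{proof}

\begin{lemma}\label{lem:aggregative}
For aggregative preferences with $H$ $L$-Lipschitz, the bound
$\norm{H-\hat H}\le C2^{-J}$ is ensured by an experiment of size $C2^{Jm}$ if
$m\ge3$, and of size $C4^JJ^3$ if $m=2$.
\end{lemma}

\begin{proof}
Identify a point of $\R^m$ with the act obtained by truncating its coordinates
to $[0,1]$. Both aggregators remain increasing, and $H$ remains $L$-Lipschitz.
Let $Y=\{y\in[0,1]^m:\min_sy_s=0\}$. For $y\in Y$ and $j\le J$, compare
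\[
P=y^{(j)}+t\one\quad\text{with}\quad Q(\tau)=y^{(j-1)}+\tau\one
\]
for all $t,\tau\in\ep_j\Z$ with $|t|\le1$ and $t\le\tau\le t+2^{-j}$. There are
at most $C4^J\sum_j2^{j(m-2)}n_j^2$ questions. Taking $n_j=(J-j+1)^2$ if
$m\ge3$, and $n_j=J$ if $m=2$, gives the stated sizes.

Let $e_j$ be the supremum of $|H-\hat H|$ over the points $y^{(j)}+t\one$ with
$y\in Y$ and $t\in\R$. Then $e_0=0$. Fix $P$ as above, and note that
$Q(t)\le P\le Q(t+2^{-j})$. Let $\tau$ be the smallest listed value with
$H(Q(\tau))>H(P)$, or $\tau=t+2^{-j}$ if there is none. By \eqref{eq:rat} or by
monotonicity, $\hat H(P)\le\hat H(Q(\tau))$. By the choice of $\tau$,
$H(Q(\tau))\le H(P)+L\ep_j$. Hence $\hat H(P)-H(P)\le e_{j-1}+L\ep_j$. The
largest listed $\tau$ with $H(Q(\tau))<H(P)$, or $\tau=t$ if there is none,
gives the same bound for $H(P)-\hat H(P)$.

Rounding an arbitrary $t\in[-1,1]$ up or down to $\ep_j\Z$ adds at most
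$L\ep_j$, and the error is zero for $|t|\ge1$. So $e_j\le e_{j-1}+2L\ep_j$.
Finally, every point of the cube has the form $y+t\one$ with $y\in Y$, and lies
between $y^{(J)}+t\one$ and $y^{(J)}+(t+2^{-J})\one$. Thus
$\norm{H-\hat H}\le e_J+L2^{-J}\le5L2^{-J}$.
\end{proof}

The last lemma produces the factor $(\log k)^2$. It adds up bumps of many
widths, each of which uses only part of the margin by which a choice is made.
For an interval $I=[a,b]$, write $v(I)=v(b)-v(a)$.

\begin{lemma}\label{lem:bump}
Fix $A,q\ge1$. For $k$ large, let $J=\lfloor\frac14\log_2k\rfloor$ and $N=2^J$,
and let $x$ be uniformly distributed on $\frac1N\Z\cap[1/4,3/4]$. For each
$i\le k$, let $D_i$ be a random variable, and let
$\Gamma_i(v)=\sum_e\gamma_ev(I_e)$ be a sum of at most $q$ terms, with nonrandom
$\gamma_e\ne0$ and nonrandom intervals $I_e\subseteq\R$ of positive length. Put
$\ell_e=\max\{|I_e|,1/N\}$. Suppose that, for each term $e$ of $\Gamma_i$, the
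conditional law of $D_i$ given $x$ has a density bounded by
\begin{equation}\label{eq:density}
\frac{A}{|\gamma_e|\,|I_e|}\Big(1+\frac{\dist(x,I_e)}{\ell_e}\Big)^{1/4}.
\end{equation}
Then, for some realization, there is a differentiable $v:\R\to\R_+$ that
vanishes outside $[0,1]$ and satisfies:
\begin{enumerate}
\item $D_i+\Gamma_i(v)$ has the same sign as $D_i$, for all $i$;
\item $v(x)\ge J^2/(Ck)$, where $C=C(A,q)$;
\item $\norm v$, $\norm{v'}$ and the Lipschitz constant of $v'$ are at most
$J^2/\sqrt k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ range over all the terms, of which there are at most $qk$. For a term of
$\Gamma_i$ put $s_e=|D_i|/(q|\gamma_e|)$, which is almost surely positive. For
$j=2,\dots,J$ define
\[
r_j=2^{-j},\quad
w_{ej}=\min\Big\{\frac{\ell_e}{r_j},\frac{r_j}{\ell_e}\Big\}^{1/4},\quad
M_j=\frac kJ+\sum_ew_{ej},\quad
\ep_j=\frac\eta{M_j},
\]
with $\eta\le1/16$ to be chosen. We have
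$\sum_jw_{ej}\le2/(1-2^{-1/4})<13$, so $\sum_jM_j\le14qk$.

Say that $e$ \df{obstructs} scale $j$ if an endpoint of $I_e$ is within $r_j$ of
$x$ and
\[
w_{ej}s_e\le26\,\ep_j\min\{1,|I_e|/r_j\}.
\]
The first condition has probability at most $12r_j$, and implies
$\dist(x,I_e)\le r_j$. By \eqref{eq:density}, the probability of obstruction is
therefore at most $C\ep_jw_{ej}^{-2}$ if $\ell_e\le r_j$. If $\ell_e>r_j$, then
$\ell_e=|I_e|$ and the probability is at most $C\ep_jw_{ej}^3$. Let $Z_j$ be the
sum of $\min\{1,\ell_e/r_j\}$ over the obstructing $e$. Then
\[
\E Z_j\le C\ep_j\sum_ew_{ej}^2\le C\eta.
\]
Call $j$ \df{free} if $Z_j\le1/8$. Fix $\eta$ so that each scale is free with
probability at least $1/2$.

At a free scale, the obstructing terms satisfy $\sum\ell_e\le r_j/8$. Let $F$ be
the union of their intervals, the point $x$, and the complement of
$(x-r_j,x+r_j)$. Put $\chi=\min\{1,8N\dist(\cdot,F)\}$. In each of $[x-r_j,x]$
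and $[x,x+r_j]$, the set where $\chi<1$ has measure at most
$\frac54\cdot\frac{r_j}8+\frac1{4N}<\frac{r_j}2$. Let $v_j$ vanish outside these
two intervals. On each of them let $v_j'$ be a multiple of $\chi$, chosen so
that $v_j$ rises from $0$ to $v_j(x)=\ep_j$ and returns to $0$. Then
$|v_j'|\le2\ep_j/r_j$, and $v_j'$ is $16N^2\ep_j$-Lipschitz.

If $e$ obstructs $j$, or has no endpoint within $r_j$ of $x$, then $v_j(I_e)=0$.
Otherwise
\[
|v_j(I_e)|\le2\ep_j\min\{1,|I_e|/r_j\}<w_{ej}s_e/13.
\]
Let $v$ be the sum of the $v_j$ over the free scales. Then $|v(I_e)|<s_e$ for all
$e$. So $|\Gamma_i(v)|<|D_i|$ unless $\Gamma_i$ has no terms, which gives (1).
Since $\ep_j\le\eta J/k$ and $N^2\le\sqrt k$, the Lipschitz constant of $v'$ is at
most $J^2/\sqrt k$. The rest of (3) follows because $v$ vanishes outside
$[0,1]$. Finally, by the Cauchy--Schwarz inequality,
\[
\E\,v(x)\ge\frac12\sum_j\frac\eta{M_j}\ge\frac{\eta(J-1)^2}{28qk},
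\]
so (2) holds with positive probability.
\end{proof}

\section{Proof of Theorem~\ref{thm:rates}}

\subsection{The upper bounds}

For standard preferences, list the experiments of Lemma~\ref{lem:standard} for
$n=1,2,\dots$. For each other model, list for $J=1,2,\dots$ the experiment of
Lemma~\ref{lem:index} together with that of Lemma~\ref{lem:additive} or
Lemma~\ref{lem:aggregative}. Interleave these finitely many sequences.

The first $k$ questions then contain the experiment of Lemma~\ref{lem:standard}
with $n$ of order $\log k$. Since $V$ is uniformly continuous, this proves (1),
and also (2) for standard preferences. For the other models, the size bounds grow
geometrically in $J$. So, for large $k$, the first $k$ questions contain a
complete stage $J$ with $2^{-J}\le C\rho(k)$. Statement (2) follows from
$\norm{V-\hat V}\le L\norm{u-\hat u}+\norm{H-\hat H}$. Small $k$ are absorbed in
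$C$.

\subsection{Lower bounds from a single scale}

It suffices to prove (3) for large $k$, since questions can be added to an
experiment. Put $\beta=\frac14\min\{1/m,L-1\}$. Except in
Section~\ref{sec:seu}, both indices are the identity. For aggregative
preferences, each act may then be replaced by its vector of means, so the
experiment becomes a list of $k$ pairs of points of $[0,1]^m$.

We use two facts. First, by concave duality, an increasing concave $H$ on $\R^m$
with $H(0)=0$ and $H(z+t\one)=H(z)+t$ is variational. It is max-min if it is also
positively homogeneous. Second, by comparing volumes, any cube of side $1/4$ in
$\R^D$ contains a point at distance at least $\ep=k^{-1/D}/32$ from $2k$ given
points.

\smallskip\noindent\textit{Aggregative, $m\ge3$.}
Take $D=m$. Choose $a\in[3/4,1]\times[0,1/4]^{m-1}$ at distance at least $\ep$
from the points of the experiment. Let
\[
H=\bar z,\qquad\hat H=\bar z+\beta(\ep-\norm{z-a})_+.
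\]

\noindent\textit{Variational, $m\ge3$.}
Take $D=m-1$ and $y=(z_s-z_m)_{s<m}$. Choose $a\in[1/4,1/2]^D$ at distance at
least $\ep$ from the values of $y$ in the experiment. Let
\[
H=\bar z+\beta\norm a-\beta\norm{y-a},\qquad
\hat H=\bar z+\beta\norm a-\beta\max\{\norm{y-a},\ep\}.
\]

\noindent\textit{Max-min, $m\ge4$.}
Take $D=m-2$, $y=(z_s-z_m)_{s\le m-2}$ and $\tau=z_{m-1}-z_m$. Choose
$a\in[1/4,1/2]^D$ at distance at least $\ep$ from the values of $y/\tau$ at the
points of the experiment with $\tau\neq0$. Let
\[
H=\bar z-\beta\norm{y-\tau a},\qquad
\hat H=\bar z-\beta\max\{\norm{y-\tau a},\ep|\tau|\}.
\]

In each case the term added to $\bar z$ vanishes on the diagonal and is
$\beta$-Lipschitz in each coordinate. So $H$ and $\hat H$ are increasing, and
they belong to $\mathcal M_L$. They agree at all points of the experiment. They
differ by $\beta\ep$ at $a$, at $(a,0)$ and at $(a,1,0)$, respectively.

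\smallskip\noindent\textit{Standard.}
The Varshamov--Gilbert bound \citep[Lemma 2.9]{Ts09} gives, for $n\ge8$, at least
$2^{n/8}$ words $\sigma\in\{0,1\}^n$ with pairwise Hamming distance at least
$n/8$. Take the least $n$ with $2^{n/8}>2k$. Let $p_\sigma$ be uniform on the list
of prizes $(i-1+\sigma_i)/(2n)$, $i\le n$, and let
$f_\sigma=(p_\sigma,\delta_1,\dots,\delta_1)$. These acts are at least $1/(16n)$
apart, and at least $1/4$ from every constant act. So some $f_\sigma$ is at least
$\ep=1/(32n)$ from every act of the experiment.

Let $V(f)$ be the average across states of the mean of $f(s)$, and let
$\hat V=V+\beta(\ep-d(\cdot,f_\sigma))_+$. If $f$ dominates $g$, then
$V(f)-V(g)\ge d(f,g)/m$, so $\hat V$ is increasing. Both functions are standard
and $L$-Lipschitz. They agree on the experiment and differ by $\beta\ep$ at
$f_\sigma$.

\subsection{Variational with two states, and max-min with three}

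We apply Lemma~\ref{lem:bump}. In each case $D_i$ is the utility difference in the
$i$th pair under a random aggregator, independent of $x$, and $\Gamma_i(v)$ is
its change under a perturbation. Terms with a zero coefficient or a degenerate
interval are omitted.

\smallskip\noindent\textit{Variational, $m=2$.}
Let $y=z_1-z_2$, let $\theta$ be uniform on $[1/3,2/3]$, and put
\[
H(z)=z_2+\theta y-y^2/16,\qquad\hat H(z)=H(z)+v(y).
\]
For a pair with values $y$ and $\tilde y$, we have
$\Gamma_i(v)=v(y)-v(\tilde y)$, and $D_i$ has density at most $3/|y-\tilde y|$. So
the lemma applies. For large $k$, both $H-z_2$ and $\hat H-z_2$ are concave
functions of $y\in[-1,1]$ that vanish at $0$ and have slopes in $[0,1]$.
Extending them affinely shows that $H$ and $\hat H$ are variational. They rank
all pairs identically and differ by $v(x)$ at $z=(x,0)$.

\smallskip\noindent\textit{Max-min, $m=3$.}
Let $y=(z_1-z_3,z_2-z_3)$. Write $|y|$ for its Euclidean length and
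$\alpha(y)\in[0,\pi]$ for its angle with $(1,0)$, with $\alpha(0)=0$. Let $\theta$
be uniform on $[1/4,1/3]^2$, and put
\[
H(z)=z_3+\theta\cdot y-|y|/20,\qquad\hat H(z)=H(z)+|y|\,v(\alpha(y)).
\]
Order each pair so that $|y|\ge|\tilde y|$, and let $\alpha,\tilde\alpha$ be the
angles. Since $v(0)=0$,
\[
\Gamma_i(v)=|\tilde y|\,\big(v(\alpha)-v(\tilde\alpha)\big)
+(|y|-|\tilde y|)\big(v(\alpha)-v(0)\big).
\]
Projection onto the disc of radius $|\tilde y|$ is nonexpansive, so
$|\tilde y|\,|\alpha-\tilde\alpha|\le\frac\pi2|y-\tilde y|$. Hence both terms have
$|\gamma_e||I_e|\le\pi|y-\tilde y|$. The density of $D_i$ is at most
$C/|y-\tilde y|$, so the lemma applies.

In polar coordinates $(|y|,\varphi)$, with $|\varphi|\le\pi$, we have
$\hat H=z_3+\theta\cdot y-|y|g(\varphi)$, where $g(\varphi)=1/20-v(|\varphi|)$. The
periodic function $g$ has a Lipschitz derivative. Almost everywhere, the Hessian
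of $|y|g(\varphi)$ has eigenvalues $0$ and $(g+g'')/|y|$. So for large $k$ the
function $|y|g(\varphi)$ is convex, with gradient of length at most $1/10$. It
follows that $\hat H$, like $H$, is increasing, concave and positively
homogeneous. Both are max-min. They rank all pairs identically and differ by
$v(x)$ at $z=(\cos x,\sin x,0)$.

\subsection{Expected utility}\label{sec:seu}

Each model marked $(\dagger)$ contains SEU, so we take both agents to be SEU with
the uniform prior.

For an arbitrary experiment, consider the indices $u_t(y)=y+t\beta y(1-y)$,
$t\in[0,1]$. Each utility difference is affine in $t$. So all $k$ signs are
constant on some open interval of length $1/(k+1)$, which gives the bound
$1/(Ck)$.

Now suppose that lotteries have at most $r$ prizes, and let $N$ and $x$ be as in
Lemma~\ref{lem:bump}. The utility difference in a pair is $\int_0^1u'g$, where
$g$ is a difference of two distribution functions and has at most $2mr$ jumps.
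Suppose that $u$ is affine on each cell $[(n-1)/N,n/N]$. Then $g$ can be replaced
by its cell averages. The utility difference becomes
$\Gamma_i(u)=\sum_e\gamma_eu(I_e)$, a sum of at most $4mr+1$ terms whose intervals
are nonoverlapping unions of cells.

For dyadic intervals $Q\subseteq[0,1]$ with $|Q|\ge1/N$, put
\[
a_Q=\begin{cases}
1&\text{if }|Q|=1/N,\\
(|Q|/\dist(x,Q))^{1/4}&\text{if }1/N<|Q|\le\dist(x,Q),\\
0&\text{otherwise.}
\end{cases}
\]
If $y\in Q$ in the second case, then $|Q|\le|x-y|\le2\dist(x,Q)$. Summing a
geometric series gives $\sum_Qa_Q\one_Q\le9$ almost everywhere. Let the $\xi_Q$ be
uniform on $[-1,1]$, independent of each other and of $x$. Define $u$ by
\[
u(0)=0,\qquad u'=1+\frac\beta{18}\sum_Qa_Q\xi_Q\one_Q,
\]
and let $D_i=\Gamma_i(u)$.

Each interval $I=I_e$ contains a dyadic $Q$ with
\[
a_Q|Q|\ge\frac{|I|}{32}\Big(1+\frac{\dist(x,I)}{|I|}\Big)^{-1/4}.
\]
Indeed, if $|I|\le16/N$, any cell of $I$ works. Otherwise, one of the two outer
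quarters of $I$ is at distance at least $|I|/4$ from $x$. It contains a dyadic $Q$
with $|I|/16<|Q|\le|I|/8$, and $\dist(x,Q)\le\dist(x,I)+|I|$. The coefficient of
$\xi_Q$ in $D_i$ is $\beta\gamma_ea_Q|Q|/18$, so \eqref{eq:density} holds.

Take $u$ and $v$ from Lemma~\ref{lem:bump}. Let $\hat u$ be $u$ plus the linear
interpolation of $v$ on $\frac1N\Z$. Then $\Gamma_i(\hat u)=D_i+\Gamma_i(v)$, so the
two indices rank all pairs identically, and $\hat u(x)-u(x)=v(x)$. For large $k$,
their slopes lie in $[1-\beta,1+\beta]$. Dividing both by $u(1)=\hat u(1)$ yields
normalized $L$-Lipschitz indices at distance at least $v(x)/2$.

\subsection{Aggregative preferences with two states}

The second aggregator will be built from a shortest-path distance in which the
pairs of the experiment, called \df{edges}, serve as shortcuts.

\smallskip\noindent\textit{Step 1: the two aggregators.}
Let $K=10^8$, $b=2K$, $J=\lfloor\frac15\log_bk\rfloor$ and $\ep=\eta\sqrt{J/k}$. The
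constant $\eta>0$ is chosen below; until then $C$ does not depend on it. Put
$r_j=b^{j-2J-2}$, $A_0=[0,r_1)$, and $A_j=[r_j,r_{j+1})$ for $1\le j\le2J+2$. Then
$r_1$ has order $k^{-2/5}$, $r_J$ has order $k^{-1/5}$, and $J\ep=o(r_1)$.

Write $x(z)=z_1-z_2$. Draw $z^0\in[0,1]^2$ with $(x(z^0),\bar z^0)$ uniform on
$[1/2,3/4]\times[3/8,5/8]$, and let $y(z)=|x(z)-x(z^0)|$. Let $h$ be continuous
with $h(0)=0$ and slope $\xi_j$ on $A_j$. The $\xi_j$ are uniform on
$[-\beta,\beta]$, independent of each other and of $z^0$. Put
\[
W(z)=\bar z-\bar z^0+h(y(z)),\qquad H=W-W(0).
\]

A \df{chain} is a finite sequence of points of the square. A step from $P$ to $Q$
costs $|W(P)-W(Q)|$ if $\{P,Q\}$ is an edge, and $|P_1-Q_1|+|P_2-Q_2|$ otherwise.
Every step changes $W$ by at most its cost. Let $T(z)$ be the infimum of the costs
of chains from $z$ to the diagonal, and let $\hat H=H+\beta T$.

Both $H$ and $\hat H$ equal $t$ at $t\one$. Their slopes in each coordinate lie in
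$[\frac12-2\beta,\frac12+2\beta]$, so they are increasing and $L$-Lipschitz. On an
edge, $|T(P)-T(Q)|\le|H(P)-H(Q)|$, so they rank its endpoints identically. Since
$J\ep$ has order $\rho(k)$, it remains to show that $T(z^0)\ge J\ep/10$ with
positive probability.

\smallskip\noindent\textit{Step 2: one edge.}
A pair $(P,Q)$ with $y(P)<y(Q)$ has \df{rise} $\lambda=y(Q)-y(P)$. It has
\df{type} $(i,l)$ if $y(P)\in A_i$ and $y(Q)\in A_l$. It is \df{long} if
$l\ge i+2$, in which case $\lambda\ge r_l/2$, and \df{short} otherwise. An edge of
type $(i,l)$ is \df{nearby} if $|\bar P-\bar z^0|\le r_{i+1}$. These notions depend
only on $z^0$. We record three facts.
\begin{itemize}
\item[(a)] For large $k$, an edge with $|W(P)|\le J\ep$ is nearby.
\item[(b)] A given edge is nearby, with $y(P)\in A_i$, with probability at most
$Cr_{i+1}^2$.
\item[(c)] The nonrandom length $\Lambda=|x(P)-x(Q)|$ satisfies
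$\lambda\le\Lambda\le2r_{l+1}$.
\end{itemize}

Given $z^0$, the difference $W(Q)-W(P)$ is an affine function of
$\xi_i,\dots,\xi_l$. Its coefficients are the lengths of $A_j\cap[y(P),y(Q)]$, and
one of them is at least $\lambda/3$. So the edge costs at most $\sigma$ with
probability at most $C\sigma/\lambda$. If $i\ge1$, then $\xi_{i-1}$ does not affect
the cost, and has coefficient at least $r_i/2$ in $W(P)$. Thus, for $i\geq1$ and
every $w$,
\begin{equation}\label{eq:edge}
\Pr\big(|W(P)-w|\le2\ep,\ \text{cost}\le\sigma\ \big|\ z^0,(\xi_j)_{j\le i-2}\big)
\le\frac{C\ep\sigma}{r_i\lambda}.
\end{equation}
Let $G$ be the event that no nearby edge of type $(0,l)$, with $l>J$, costs at most
$J\ep$. Its complement has probability at most $Ckr_1^2J\ep/r_J=o(1)$.

\smallskip\noindent\textit{Step 3: events that permit cheap progress.}
We define two kinds of events. Each is attached to a \df{block} of consecutive
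integers and depends on a parameter $w$.

For $i\ge1$ and $l\ge i+2$, the \df{long event} has block $B=\{i-1,\dots,l\}$. It
occurs if some nearby edge of type $(i,l)$ has $|W(P)-w|\le2\ep$ and costs at most
$(l-i+1)\ep$. Put $p_B=C(l-i+1)\ep^2n_{il}/(r_ir_l)$, where $n_{il}$ is the number
of nearby edges of this type.

For $J<j\le2J$, the \df{short event} has block $B=\{j-2,\dots,j+1\}$. Consider the
nearby short edges with $i\le j\le l$. The event occurs if those among them that
have $|W(P)-w|\le2\ep$ and cost at most $2\ep\lambda/|A_j|$ have total rise at least
$|A_j|/2$. Put $p_B=C\ep^2r_j^{-3}\sum\lambda$, summing over all the edges
considered.

We regard blocks of different kinds as distinct. Given $z^0$, each event is
determined by the $\xi_j$ with $j\le\max B$. Given also the $\xi_j$ with
$j<\min B$, its probability is at most $p_B$. This follows from \eqref{eq:edge}, by
a union bound for long events and by Markov's inequality for short ones. So, given
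$z^0$, events with disjoint blocks and fixed parameters occur together with
probability at most $\prod p_B$.

By (b), an edge contributes at most $C(l-i+1)b^{i-l}\ep^2$ to $\E p_B$ for a long
event. By (c), it contributes for at most three values of $l$. For the short event
at $j$, it contributes at most $C\ep^2\Lambda/r_j$, and only if
$\Lambda\le2r_{j+2}$. Summing these series, and using $b=2K$, we get
\[
\E\sum_BK^{|B|}p_B\le Ck\ep^2=C\eta^2J.
\]
Fix $\eta$ so that, with probability at least $1/2$, the point $z^0$ satisfies
\begin{equation}\label{eq:good}
\sum_BK^{|B|}p_B\le J.
\end{equation}

\smallskip\noindent\textit{Step 4: a cheap chain forces many events.}
Suppose that $G$ holds and that some chain from $z^0$ to the diagonal costs at most
$J\ep/10$. Along it $|W|\le J\ep$, and $y$ goes from $0$ to at least
$1/2>r_{2J+1}$. Let $a_j$ be the index of the first step that ends with
$y\ge r_j$. For $J<j\le2J$, let $\mathcal S_j$ consist of the steps
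$a_j,\dots,a_{j+1}$. Call a step of $\mathcal S_j$ \df{rising} if it increases $y$
and its type satisfies $i\le j\le l$. The rising steps have total rise at least
$|A_j|$.

Suppose first that $\mathcal S_j$ has a long rising step, and select one. Call $j$
\df{cheap} if that step costs at most $(l-i+1)\ep$. A step is selected for at most
$l-i+1$ values of $j$, so at most $J/10$ indices of this kind are not cheap. The
selected step is an edge, because its rise exceeds $J\ep$. It is nearby by (a), and
has $i\ge1$ by $G$. Let $\zeta_j$ be its starting point. If $j$ is cheap, a long
event occurs with $w=\ep\lfloor W(\zeta_j)/\ep\rfloor$.

Suppose next that all rising steps of $\mathcal S_j$ are short. Call $j$ cheap if
$\mathcal S_j$ has total cost at most $\ep$. A step common to $\mathcal S_j$ and
$\mathcal S_{j'}$, with $j'\ge j+2$, would be long and rising for $j$. So each step
counts for at most two indices of this kind, and at most $J/5$ of them are not
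cheap. If $j$ is cheap, the rising steps that cost more than $2\ep\lambda/|A_j|$
have total rise at most $|A_j|/2$. The other rising steps cost less than their rise,
so they are edges, and they are nearby by (a). Let $\zeta_j$ be the starting point
of step $a_j$. Then the short event at $j$ occurs with
$w=\ep\lfloor W(\zeta_j)/\ep\rfloor$.

Thus at least $J/2$ indices are cheap, and each lies in the block of its event.
Take a minimal subfamily of these blocks with the same union, and split it into
alternate members. One of the two parts is a family of disjoint blocks of total size
at least $J/4$. It has $n\le J$ members, and their points $\zeta_j$ appear along the
chain in the order of the blocks. So their parameters $w_1,\dots,w_n\in\ep\Z$
satisfy
\[
|w_1|+|w_2-w_1|+\dots+|w_n-w_{n-1}|\le J\ep/10+n\ep\le2J\ep.
\]
Since $\sum_{t\in\Z}2^{-|t|}=3$, there are at most $2^{2J}3^n\le12^J$ such
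sequences.

\smallskip\noindent\textit{Step 5: conclusion.}
Fix $z^0$ satisfying \eqref{eq:good}. The probability that some family of events as
in Step 4 occurs is at most
\[
12^JK^{-J/4}\prod_B\big(1+K^{|B|}p_B\big)\le(12e/100)^J=o(1).
\]
Hence $T(z^0)\ge J\ep/10$ with probability at least $1/2-o(1)$. This completes the
proof of Theorem~\ref{thm:rates}. \qed

\begin{thebibliography}{99}

\bibitem[Armbruster and Delage(2015)]{AD15}
Armbruster, B., and E. Delage (2015): ``Decision making under uncertainty when
preference information is incomplete,'' \textit{Management Science}, 61.

\bibitem[Basu and Echenique(2020)]{BE20}
Basu, P., and F. Echenique (2020): ``On the falsifiability and learnability of
decision theories,'' \textit{Theoretical Economics}, 15.

\bibitem[Boutilier et al.(2006)]{BPPS06}
Boutilier, C., R. Patrascu, P. Poupart, and D. Schuurmans (2006):
``Constraint-based optimization and utility elicitation using the minimax
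decision criterion,'' \textit{Artificial Intelligence}, 170.

\bibitem[Chambers, Echenique and Lambert(2021)]{CEL21}
Chambers, C. P., F. Echenique, and N. S. Lambert (2021): ``Recovering
preferences from finite data,'' \textit{Econometrica}, 89.

\bibitem[Chambers, Echenique and Lambert(2023)]{CEL23}
Chambers, C. P., F. Echenique, and N. S. Lambert (2023): ``Recovering
utility,'' arXiv:2301.11492.

\bibitem[Chen and Liu(2026)]{CL26}
Chen, B., and J. Liu (2026): ``Eliciting von Neumann--Morgenstern utility from
discrete choices with response error,'' arXiv:2603.26065.

\bibitem[Chen, Liu and Xu(2026)]{CLX26}
Chen, B., J. Liu, and H. Xu (2026): ``Maximum utility split method for utility
preference elicitation,'' arXiv:2606.12868.

\bibitem[Dinitz, Elkin and Solomon(2010)]{DES10}
Dinitz, Y., M. Elkin, and S. Solomon (2010): ``Low-light trees, and tight lower
bounds for Euclidean spanners,'' \textit{Discrete \& Computational Geometry}, 43.

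\bibitem[Gilboa and Schmeidler(1989)]{GS89}
Gilboa, I., and D. Schmeidler (1989): ``Maxmin expected utility with non-unique
prior,'' \textit{Journal of Mathematical Economics}, 18.

\bibitem[Kesten(1986)]{Ke86}
Kesten, H. (1986): ``Aspects of first passage percolation,'' in
\textit{Lecture Notes in Mathematics} 1180, Springer.

\bibitem[Kolmogorov and Tikhomirov(1959)]{KT59}
Kolmogorov, A. N., and V. M. Tikhomirov (1959): ``$\ep$-entropy and
$\ep$-capacity of sets in function spaces,'' \textit{Uspekhi Matematicheskikh
Nauk}, 14.

\bibitem[Maccheroni, Marinacci and Rustichini(2006)]{MMR06}
Maccheroni, F., M. Marinacci, and A. Rustichini (2006): ``Ambiguity aversion,
robustness, and the variational representation of preferences,''
\textit{Econometrica}, 74.

\bibitem[Mas-Colell(1977)]{MC77}
Mas-Colell, A. (1977): ``On the continuous representation of preorders,''
\textit{International Economic Review}, 18.

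\bibitem[Schmeidler(1989)]{Sc89}
Schmeidler, D. (1989): ``Subjective probability and expected utility without
additivity,'' \textit{Econometrica}, 57.

\bibitem[Tsybakov(2009)]{Ts09}
Tsybakov, A. B. (2009): \textit{Introduction to Nonparametric Estimation},
Springer.

\bibitem[Zhang et al.(2025)]{ZGSX25}
Zhang, S., S. Guo, M. Sim, and H. Xu (2025): ``Adaptive utility elicitation for
robust decision making,'' arXiv:2503.23269.

\end{thebibliography}
\end{document}
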